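\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathsf L}
\newcommand{\per}{\mathsf a}
\newcommand{\e}{\mathbf e}
\newcommand{\JR}{J^{\mathrm R}}
\newcommand{\JL}{J^{\mathrm L}}
\newcommand{\ii}{\mathrm i}
\newcommand{\vac}{\lvert0\rangle}

\title{Fourier Duality of $W$-Algebra Irregular Conformal Blocks and the Refined Partition Function of the $(A_{N-1},A_{M-1})$ Theory}
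\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Argyres--Douglas theory of type $(A_{N-1},A_{M-1})$ is described both by irregular conformal blocks of $W_N$ and by those of $W_M$. We prove that the two descriptions agree in the refined $\Omega$-background, for all $N,M\ge2$. The Fourier automorphism of the spherical rational Cherednik algebra gives an isomorphism between the two spaces of blocks, and this isomorphism intertwines the quantum periods of the spectral curve. Hence blocks with prescribed periods correspond, and the two refined prepotentials coincide to all orders in $\epsilon_1,\epsilon_2$, up to a term independent of the Coulomb parameters. The proof encodes a block by its Miura correlators and changes the projection of the curve by the flow of the Calogero--Moser operator.
\end{abstract}

\section{Introduction}

The Argyres--Douglas theory of type $(A_{N-1},A_{M-1})$, introduced by Cecotti, Neitzke, and Vafa \cite{CNV}, is symmetric in $N$ and $M$. Its Seiberg--Witten curve is a deformation $C=\{P(x,y)=0\}$ of $y^N+x^M=0$, and the projections of $C$ to the two axes present it as a theory of class $\mathcal S$ in two ways \cite{Xie}. The AGT correspondence \cite{AGT,Wyllard}, in its irregular form \cite{GT,KMST}, therefore offers two candidates for the partition function in the $\Omega$-background: an irregular conformal block of $W_N$ and one of $W_M$. It predicts that they are equal. We prove this for all $N,M\ge2$, to all orders in $\epsilon_1,\epsilon_2$. The first case, $(N,M)=(2,3)$, equates the Virasoro block of rank $5/2$ with a block of $W_3$.

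Classically, the symmetry is the Fourier transform of irregular connections \cite{Doucot}. At the self-dual point $\epsilon_1+\epsilon_2=0$, its counterparts are the $p$--$q$ duality of two-dimensional gravity \cite{FKN} and the $x$--$y$ symmetry of topological recursion \cite{EO1,EO2,ABDKS}. Away from that point, loop equations for the $\beta$-deformed two-matrix model were studied in \cite{BEMP}, and refined topological recursion was constructed for curves of degree two \cite{KO,Osuga}. The refined free energies of the rank-one theories were recently matched with Virasoro blocks in \cite{CHS}. To our knowledge, the $W_N$ and $W_M$ blocks have not been identified for $\epsilon_1+\epsilon_2\ne0$. One obstacle is that the Miura transformation is then no longer symmetric in the sheets of $C$.

We describe a block $\Psi$ by the correlators of the Miura operator,
\[
 \Psi_m=\langle\LL(x_1)\cdots\LL(x_m)\rangle,\qquad
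 \LL=(y-J_1)\cdots(y-J_N),\qquad y=(\epsilon_1+\epsilon_2)\partial_x.
\]
The link between these correlators and the spherical rational Cherednik algebra $\A_m$ of $S_m$ is due to Gaiotto, Rap\v c\'ak, and Zhou \cite{GR,GRZ}, following Costello's work on twisted M-theory \cite{Costello}. The algebra $\A_m$ does not depend on $N$, and it has a Fourier automorphism $\F$. We characterize irregular blocks by the behavior of $\Psi_m\in\A_m$ when one particle goes to infinity. We then compare the limits $x_m\to\infty$ and $y_m\to\infty$, using the formulas of Bezrukavnikov and Etingof \cite{BE}. The result is that $\F$ maps the $W_N$ blocks bijectively onto the $W_M$ blocks (Theorem~\ref{thm:blocks}).

These spaces have infinite rank, and the partition function comes from a distinguished basis. Near each unramified point of $C$, one Heisenberg current splits off from $\LL$. Its integral over a cycle $\gamma$ defines a period operator $\per_\gamma$ on semiclassical blocks. These operators play the role that the Verlinde loop operators play in the characterization of Nekrasov functions in \cite{TV}. The flow of the Calogero--Moser operator
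\[
 H_m=\sum_ky_k^2+2\epsilon_1\epsilon_2\sum_{k<l}\frac1{(x_k-x_l)^2}
\]
implements the shear $x\mapsto x+sy$. We show that $\per_\gamma$ commutes with both left and right multiplication by $H_m$. It is therefore independent of the projection, for every smooth irreducible plane curve other than a line (Theorem~\ref{thm:periods}).

Choose cycles $A_k,B_l$ on $C$. There is a unique normalized semiclassical block $\Psi^a$ with $\per_{A_k}\Psi^a=a_k\Psi^a$, and its refined prepotential is defined by $\partial F/\partial a_l=2\pi\ii\,\langle\per_{B_l}\rangle$ (Theorem~\ref{thm:eigen}). Let $\widetilde\Psi^a$ and $\widetilde F$ be the same objects for $W_M$. Theorem~\ref{thm:main}, the main result, states that
\begin{equation}
 \F(\Psi^a_m)=\widetilde\Psi^a_m\quad(m\ge0),\qquad
 F(a;\epsilon_1,\epsilon_2)=\widetilde F(a;\epsilon_1,\epsilon_2).
 \label{eq:intro}
\end{equation}
These are identities of formal series. The prepotential is defined up to a term independent of the Coulomb parameters, and we do not normalize that term. The expectation values of the Coulomb branch operators are the coefficients of $\Psi_1^a$, so they are matched by \eqref{eq:intro} with no ambiguity.

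Section~\ref{sec:blocks} defines the irregular blocks and describes them inside the Cherednik algebra. Section~\ref{sec:fourier} constructs the Fourier isomorphism. Section~\ref{sec:periods} introduces the period operators and proves their invariance. Section~\ref{sec:partition} constructs the refined partition function and proves \eqref{eq:intro}.

\section{Irregular conformal blocks of $W$-algebras}
\label{sec:blocks}

\subsection{Miura operators and the Cherednik algebra}

Let $\epsilon_1,\epsilon_2$ be complex multiples of a formal variable $\hbar$, and put $\epsilon=\epsilon_1+\epsilon_2$ and $\sigma=\epsilon_1\epsilon_2$. We assume $\epsilon\sigma\ne0$. Algebras are defined over $\C[\hbar]$, and functionals take values in $\C[[\hbar]]$; we extend scalars to $\C[[\hbar]]$ without changing notation. Differential operators are written as polynomials in $y_k=\epsilon\,\partial/\partial x_k$ with coefficients on the left, so they commute modulo $\hbar$. Put $x_{kl}=x_k-x_l$.

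The rational Cherednik algebra $\HH_m$ is generated by $S_m$, the $x_k$, and the Dunkl operators
\[
 T_k=y_k-\epsilon_1\sum_{l\ne k}x_{kl}^{-1}s_{kl}.
\]
We recall the following facts from \cite{EG}. Apart from $S_m$-equivariance, the defining relations are $[x_k,x_l]=[T_k,T_l]=0$ and
\begin{equation}
 [T_k,x_l]=-\epsilon_1s_{kl}\quad(k\ne l),\qquad
 [T_k,x_k]=\epsilon+\epsilon_1\sum_{l\ne k}s_{kl}.
 \label{eq:relations}
\end{equation}
Let $\e$ be the symmetrizer. The spherical subalgebra $\A_m=\e\HH_m\e$ is free over $\C[\hbar]$. Restriction to symmetric functions identifies it with an algebra of symmetric differential operators, and reduction modulo $\hbar$ identifies $\A_m/\hbar\A_m$ with $\C[x_1,y_1,\ldots,x_m,y_m]^{S_m}$.

The group $SL_2(\C)$ acts on $\HH_m$ and $\A_m$ by linear transformations of the pairs $(x_k,T_k)$. It contains the Fourier automorphism
\[
 \F(x_k)=T_k,\qquad \F(T_k)=-x_k.
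\]
The element $\sum_kT_k^2$ restricts to $H_m$ and satisfies $[\sum_lT_l^2,x_k]=2\epsilon T_k$. Hence the shear $x_k\mapsto x_k+sT_k$ acts on $\A_m$ as $\exp(\frac s{2\epsilon}\operatorname{ad}H_m)$. The opposite shear is generated in the same way by $\sum_kx_k^2$.

Let $J$ be a Heisenberg field with $J(x)J(x')\sim-\sigma/(x-x')^2$, and let $J_+$ be its creation part. The next formula is contained in \cite[Section~8.3]{GRZ}. We include a proof in our normalization.

\begin{lemma}
\label{lem:miura}
One has
\[
 (y_1-J(x_1))\cdots(y_m-J(x_m))\vac=\prod_{k=1}^m\bigl(T_k-J_+(x_k)\bigr)\,\e\,\vac.
\]
In particular, every Fock space coefficient of the left-hand side lies in $\A_m$.
\end{lemma}

\begin{proof}
Put $t_{kl}=-\sigma/x_{kl}^2$. Let $E$ be the sum, over partial matchings of $\{1,\ldots,m\}$, of the product of the $t_{kl}$ over matched pairs and the $y_k$ over unmatched indices. By Wick's theorem, the left-hand side is obtained from $E$ by the substitution $y_k\mapsto y_k-J_+(x_k)$. It suffices to prove $E=T_1\cdots T_m\e$.

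The identities
\[
 [y_k^2+y_l^2,t_{kl}]=2[t_{kl},y_ky_l],\qquad
 \sum_{\text{cyclic}}t_{lj}\,\partial_{x_k}(t_{kl}+t_{kj})=0
\]
give $[H_m,E]=0$. Thus $E-T_1\cdots T_m\e$ commutes with $H_m$. Its principal symbol is constant along the lines $x+ty$ and has poles only on the diagonals, so it is a polynomial in $x$. But the difference has order less than $m$, so by homogeneity this symbol has negative degree in $x$. Hence it is zero.
\end{proof}

\subsection{The homogeneous $W$-algebra}

We will need Miura operators whose leading coefficient may vanish. Let $J_1,\ldots,J_K$ be commuting copies of $J$, and let $u$ be the generator of a free commutative vertex algebra. Write
\[
 \LL(x)=u(x)(y-J_1(x))\cdots(y-J_K(x))
 =\sum_{j=0}^Ku_j(x)y^j=\sum_{i\in\mathbb Z}\sum_{j=0}^Ku_{ij}x^iy^j,
\]
and let $\V_K$ be the vertex algebra generated by the $u_j$. Setting $u=1$ gives the principal $W$-algebra $\W_K$ of $\mathfrak{gl}_K$ \cite{FL}. After inverting $\hbar$, it is the product of a Heisenberg algebra and the algebra $W_K$ of central charge $(K-1)(1+K(K+1)\epsilon^2/\sigma)$. All operator products are homogeneous for the bigrading in which $x$, $y$, $\hbar$, and $u_{ij}$ have degrees $(1,0)$, $(0,1)$, $(1,1)$, and $(-i,K-j)$.

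Let $\A_{m,K}\subset\A_m$ consist of the operators of order at most $K$ in each $y_k$. For $\W_K$, the first assertion below is well known \cite{FL,Prochazka}.

\begin{proposition}
\label{prop:V}
\begin{enumerate}
\item[(i)] For any total order, the ordered monomials in the $u_{ij}$ with $i\ge0$, applied to $\vac$, form a basis of $\V_K$. Each singular term of $u_j(x)u_{j'}(x')$ is $\hbar^2$ times a normally ordered quadratic expression in the generators and their derivatives. The same holds for $\W_K$, with $u_K=1$.
\item[(ii)] Let $\{a_\nu\}$ be a homogeneous basis of $\A_{m,K}$. Then
\[
 \LL(x_1)\cdots\LL(x_m)\vac=\sum_\nu v_\nu\otimes a_\nu,
\]
and the $v_\nu$, taken over all $m\ge0$, form a basis of $\V_K$.
\item[(iii)] There are coassociative homomorphisms $\Delta:\V_{K+K'}\to\V_K\otimes\V_{K'}$ sending $\LL$ to the product of the Miura operators of the two factors.
\end{enumerate}
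\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:miura} to each $J_i$ gives the expansion in (ii), with $v_\nu$ in the Fock space. Modulo $\hbar$, the $a_\nu$ are linearly independent symmetric polynomials. The left-hand side becomes $\prod_k\sum_{i\ge0,j}u_{ij}x_k^iy_k^j$, and the reductions of these $u_{ij}$ are algebraically independent. Comparing the two sides shows that the $v_\nu$ reduce to a basis of the forms of degree $m$ in the $u_{ij}$. So do the ordered monomials of degree $m$.

The span of the $v_\nu$ contains every product of $m$ modes applied to $\vac$. By the graded Nakayama lemma, both families are bases of the part of $\V_K$ of degree $m$ in $u$. They are independent modulo $\hbar$ in the Fock space, so divisibility by $\hbar^2$ can be tested there. Every singular term contains a contraction, hence a factor $\sigma$. After setting $u=1$, the monomials in the remaining generators stay independent modulo $\hbar$. This proves (i) and (ii).

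For (iii), let $\LL',\LL''$ be the Miura operators of the two factors. The product of $m$ fields $\LL'\LL''$, applied to the vacuum, has coefficients in $\A_{m,K}\A_{m,K'}\subset\A_{m,K+K'}$. Write it as $\sum v'_\nu\otimes a_\nu$. The linear map $v_\nu\mapsto v'_\nu$ preserves the vacuum and intertwines the generating fields, so it is a homomorphism. Coassociativity holds on the generators.
\end{proof}

\subsection{Irregular blocks}

By Proposition~\ref{prop:V}(ii), a functional $\Psi$ on $\V_K$ is equivalent to the sequence
\[
 \Psi_m=\Psi\bigl(\LL(x_1)\cdots\LL(x_m)\vac\bigr)
\]
of formal sums of elements of $\A_{m,K}$. Suppose that $\Psi\circ u_{ij}=0$ for all large $i$. By locality, the product of $\Psi_m$ with a power of $\prod_{k<l}x_{kl}$ is a power series of bounded degree in each $x_k$. Hence $\Psi_m\in\A_{m,K}$, and all correlators $\langle b_1(x_1)\cdots b_n(x_n)\rangle$ of $\Psi$ are rational, with poles only on the diagonals.

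For $D\in\A_m$, let $\iota(D)$ be its Laurent expansion at $x_m=\infty$, in which we write $X=x_m$ and $Y=y_m$. Then
\begin{equation}
 \iota(\Psi_m)=\sum_{i,j}\Psi\bigl(u_{ij}\LL(x_1)\cdots\LL(x_{m-1})\vac\bigr)X^iY^j.
 \label{eq:iota}
\end{equation}

Fix $N,M\ge2$. Give $x^iy^j$ and $X^iY^j$ the \emph{weight} $Ni+Mj$, and write $O_d$ for a series in $X,Y$ of weight at most $d$. Put
\[
 w_0=NM-N-M,\qquad I=\{(i,j)\in\mathbb Z_{\ge0}^2\mid Ni+Mj\le w_0\}.
\]
Let $P^\infty=\sum c_{ij}x^iy^j\in\C[x,y]$ have only monomials of weight in $(w_0,NM]$, with $c_{0N}=1$. Its coefficients are the couplings of the theory. The set $I$ labels the Coulomb moduli and the masses.

\begin{definition}
An \emph{irregular conformal block of type $P^\infty$} is a functional $\Psi$ on $\W_N$ such that
\begin{equation}
 \Psi\circ u_{ij}=c_{ij}\Psi\qquad(0\le j<N,\ Ni+Mj>w_0).
 \label{eq:block}
\end{equation}
We denote the module of these blocks by $\mathcal B_N(P^\infty)$.
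\end{definition}

Thus $\Psi$ is an irregular covector at infinity paired with the vacuum module. All indices in \eqref{eq:block} have $i\ge0$. Every creation mode of the Heisenberg factor $u_{N-1}$ is prescribed, so this factor decouples. For $(N,M)=(2,3)$, the remaining conditions define the Virasoro state of rank $5/2$.

\begin{proposition}
\label{prop:blocks}
\begin{enumerate}
\item[(i)] The values of a block on the ordered monomials $u_{\alpha_1}\cdots u_{\alpha_m}\vac$, $\alpha_k\in I$, may be prescribed arbitrarily, and they determine the block.
\item[(ii)] The map $\Psi\mapsto(\Psi_m)$ is a bijection from $\mathcal B_N(P^\infty)$ onto the sequences $\Psi_m\in\A_m$ satisfying
\begin{equation}
 \iota(\Psi_m)=\Psi_{m-1}P^\infty(X,Y)+O_{w_0},\qquad m\ge1.
 \label{eq:recursion}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For the indices $\alpha$ in \eqref{eq:block}, put $f_\alpha=u_\alpha-c_\alpha$ and $\mathcal N=\sum_\alpha f_\alpha\W_N$. Give $u_{ij}$ degree $NM-Ni-Mj$ and $\hbar$ degree $N+M$. The modes in \eqref{eq:block} have degree less than $N+M$. By Proposition~\ref{prop:V}(i), the commutator of two of them is $\hbar^2$ times a combination of products of modes of negative total degree.

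Every such product maps $\W_N$ into $\mathcal N$. Indeed, it contains a mode of negative degree, which is one of the $f_\alpha$, and we move this mode to the left. The resulting commutators again give products of negative degree, with a smaller value of $\sum(N-j)$, so we can use induction. Hence $[f_\alpha,f_\beta]\W_N\subset\hbar\mathcal N$.

Suppose that $\hbar v=\sum f_\alpha v_\alpha$. Modulo $\hbar$, the $f_\alpha$ are independent coordinates of a polynomial ring. Therefore $v_\alpha=\sum_\beta f_\beta v_{\alpha\beta}+\hbar v'_\alpha$ with $v_{\alpha\beta}$ antisymmetric, and
\[
 \hbar v=\frac12\sum_{\alpha,\beta}[f_\alpha,f_\beta]v_{\alpha\beta}+\hbar\sum_\alpha f_\alpha v'_\alpha\in\hbar\mathcal N.
\]
Thus $\W_N/\mathcal N$ has no $\hbar$-torsion. Its reduction modulo $\hbar$ is $\C[u_\alpha\mid\alpha\in I]$, which proves (i).

(ii) A block satisfies \eqref{eq:recursion} by \eqref{eq:iota}. The values in (i) are the coefficients of $\prod_kx_k^{i_k}y_k^{j_k}$, with ordered indices $(i_k,j_k)\in I$, in the expansion of $\Psi_m$ for $|x_1|>\cdots>|x_m|$. Given a sequence satisfying \eqref{eq:recursion}, choose the block with the same coefficients.

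Suppose that the two sequences first differ at index $m$, by $\hbar^nD$ with $D\notin\hbar\A_m$. Then $\iota(D)=O_{w_0}$. The reduction of $D$ is a nonzero symmetric polynomial, and by symmetry all its exponents $(i_k,j_k)$ lie in $I$. So one of the chosen coefficients of $D$ is nonzero, a contradiction.
\end{proof}

\section{Fourier transform of conformal blocks}
\label{sec:fourier}

\subsection{Comparison of the two expansions at infinity}

Fix $m\ge1$. Let $\mathcal R=\mathcal R_{N,M}$ be the algebra of series $\sum_{i,j\in\mathbb Z}h_{ij}X^iY^j$, with $h_{ij}\in\HH_{m-1}$, having finitely many terms above any given weight. Here $[Y,X]=\epsilon$, and $X,Y$ commute with $\HH_{m-1}$. Setting $\F(X)=Y$ and $\F(Y)=-X$ extends $\F$ to a weight-preserving isomorphism $\mathcal R_{N,M}\to\mathcal R_{M,N}$.

The free right $\mathcal R$-module $\mathcal M=\C S_m\otimes_{\C S_{m-1}}\mathcal R$ has the basis $s_{km}\omega$, $1\le k\le m$, where $\omega=1\otimes1$ and $s_{mm}=1$. Expanding the Dunkl operators at $x_m=\infty$ gives a left action of $\HH_m$ on $\mathcal M$, as in \cite{BE}. For $k<m$,
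\begin{equation}
 \begin{aligned}
 x_k\omega&=\omega x_k,& T_k\omega&=\omega T_k-\epsilon_1s_{km}\omega(X-x_k)^{-1},\\
 x_m\omega&=\omega X,& T_m\omega&=\omega Y+\epsilon_1\sum_{l<m}s_{lm}\omega(X-x_l)^{-1}.
 \end{aligned}
 \label{eq:xpicture}
\end{equation}
For $D\in\A_m$, we have $D\e\omega=\e\omega\,\iota(D)$. Hence $\iota(D)$ has coefficients in $\A_{m-1}$. Define the expansion at $y_m=\infty$ by
\[
 \iota^\vee(D)=\F^{-1}\iota(\F D)\in\mathcal R_{N,M}.
\]
It arises in the same way from the module $\mathcal M^\vee$ obtained by twisting with $\F$, where
\begin{equation}
 \begin{aligned}
 T_k\omega&=\omega T_k,& x_k\omega&=\omega x_k+\epsilon_1s_{km}\omega(Y-T_k)^{-1},\\
 T_m\omega&=\omega Y,& x_m\omega&=\omega X-\epsilon_1\sum_{l<m}s_{lm}\omega(Y-T_l)^{-1}.
 \end{aligned}
 \label{eq:ypicture}
\end{equation}

\begin{lemma}
\label{lem:compare}
For $0\ne D\in\A_m$, the series $\iota(D)$ and $\iota^\vee(D)$ have the same leading weight $d$, and $\iota(D)-\iota^\vee(D)=O_{d-N-M}$.
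\end{lemma}

\begin{proof}
We construct a map from $\mathcal M^\vee$ to $\mathcal M$. Sums below are over $k<m$. The equations
\[
 \xi_k=\bigl(\epsilon_1(X-x_k)^{-1}+T_k\xi_k\bigr)Y'^{-1},\qquad
 Y'=Y-\epsilon_1\sum_k(X-x_k)^{-1}\xi_k
\]
have a solution $\xi_k=O_{-N-M}$ in $\mathcal R$, obtained by iteration. By \eqref{eq:xpicture}, the vector $\omega'=\omega+\sum_ks_{km}\omega\xi_k$ satisfies $T_m\omega'=\omega'Y'$. Put $\mathcal M'=\omega'\mathcal R$. Then $\mathcal M=\bigoplus_{k\le m}s_{km}\mathcal M'$, and $T_m$ does not raise the weight on $\mathcal M/\mathcal M'$.

Suppose that $\Theta:\mathcal M'\to\mathcal M$ is $\mathcal R$-linear and that $[T_m,\Theta]$ is a scalar. In $\mathcal M/\mathcal M'$ we have $\Theta\omega'=T_m\Theta\omega'Y'^{-1}$. The right-hand side has smaller weight unless it is zero, so $\Theta\mathcal M'\subset\mathcal M'$. Thus $S_{m-1}$ and the $T_k$ preserve $\mathcal M'$.

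The operator $T_m-T_k$ has leading term $Y$ on $\mathcal M'$, so it has an inverse $G_k$ there. Put
\[
 \bar x_k=x_k-\epsilon_1s_{km}G_k,\qquad
 \bar X=x_m+\epsilon_1\sum_ks_{km}G_k.
\]
By \eqref{eq:relations}, $[T_m,\bar x_k]=0$ and $[T_m,\bar X]=\epsilon$. These operators therefore preserve $\mathcal M'$ too. They equal $\Pi x_k$ and $\Pi x_m$, where $\Pi$ is the projection onto the summand $\mathcal M'$.

The $T_l$ preserve all the summands, and $\Pi s_{km}\Pi=0$. On $\mathcal M'$ one also finds, for distinct $k,l<m$,
\[
 \Pi x_kx_l=\bar x_k\bar x_l,\qquad
 \Pi x_mx_k=\bar X\bar x_k+\epsilon_1^2G_k^2,\qquad
 \Pi x_kx_m=\bar x_k\bar X+\epsilon_1^2G_k^2.
\]
Projecting the relations of $\HH_m$ now shows that $\bar x_k,T_k,S_{m-1}$ satisfy those of $\HH_{m-1}$, and that they commute with the Weyl pair $\bar X,T_m$. We obtain a homomorphism $\psi$ into $\mathcal R$, fixing $S_{m-1}$, with
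\[
 \bar x_k\omega'=\omega'\psi(x_k),\quad T_k\omega'=\omega'\psi(T_k),\quad
 \bar X\omega'=\omega'\psi(X),\quad T_m\omega'=\omega'\psi(Y).
\]
Taking the coefficient of $\omega$ shows that $\psi$ changes $x_k$ and $X$ by $O_{-N-2M}$, and changes $T_k$ and $Y$ by $O_{-2N-M}$. Hence $\psi$ extends to $\mathcal R$, and $\psi(r)-r=O_{d-N-M}$ whenever $r=O_d$.

By \eqref{eq:ypicture}, the map $\mathcal M^\vee\to\mathcal M$ given by $s_{km}\omega r\mapsto s_{km}\omega'\psi(r)$ is $\HH_m$-linear. Therefore $D\e\omega'=\e\omega'\psi(\iota^\vee D)$. We have $\e\omega'=\e\omega U$, where $U=1+\sum_k\xi_k$ commutes with $S_{m-1}$. It follows that
\[
 \iota(D)=U\,\psi(\iota^\vee D)\,U^{-1}.
\]
Since $U=1+O_{-N-M}$, this proves the lemma.
\end{proof}

\subsection{Duality of conformal blocks}

From now on, assume that the coefficient of $x^M$ in $P^\infty$ is also $1$. For a polynomial $P$, put $\widetilde P(x,y)=P(y,-x)$. Then $\widetilde P^\infty$ is an admissible type for $\W_M$, with $N$ and $M$ exchanged.

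\begin{theorem}[Duality of conformal blocks]
\label{thm:blocks}
The map $(\Psi_m)\mapsto(\F\Psi_m)$ is an isomorphism
\[
 \F:\mathcal B_N(P^\infty)\longrightarrow\mathcal B_M(\widetilde P^\infty).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compare} and the equality $NM-N-M=w_0$, condition \eqref{eq:recursion} is equivalent to the same condition with $\iota^\vee$ in place of $\iota$. Reordering $X$ and $Y$ changes $P^\infty(X,Y)$ only by $O_{w_0}$. Applying $\F$ therefore turns this condition into \eqref{eq:recursion} for $\F\Psi_m$ and $\widetilde P^\infty$. Proposition~\ref{prop:blocks}(ii) completes the proof.
\end{proof}

\section{Period operators}
\label{sec:periods}

\subsection{Semiclassical systems}

A shear does not preserve the number of sheets, so we work with a larger class of sequences. A \emph{system} is a sequence $\Psi_m\in\A_m$ such that all $\iota(\Psi_m)$ have total degree at most $K$ in $X,Y$, for some $K$. Systems are multiplied termwise. Blocks are systems with $K=\max(N,M)$, and $H=(H_m)$ is a system with $K=2$.

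Since $\iota(H_m)=Y^2+H_{m-1}+O(X^{-2})$, the operator $\operatorname{ad}H_m$ preserves the bound $K$. So does $\operatorname{ad}\sum x_k^2$, and hence so does $SL_2(\C)$. Let $f(X)Y^j$ be the term of highest order in $Y$ in $\iota(\Psi_m)$. The coefficient of $Y^{j+n}$ after applying $(\operatorname{ad}H_m)^n$ is $(2\epsilon)^nf^{(n)}(X)$. As $\operatorname{ad}H_m$ is locally nilpotent, $f$ is a polynomial, and so $j\le K$. Thus a system is a functional on $\V_K$.

\begin{definition}
A system is \emph{semiclassical at} $P\in\C[x,y]$ if, for every $m$,
\[
 \widehat\Psi_m:=\bigl\langle(\LL-P)(x_1)\cdots(\LL-P)(x_m)\bigr\rangle=O(\hbar^m).
\]
\end{definition}

The condition is unaffected if $P$ is changed by $O(\hbar)$. The systems $\hbar H$ and $(\hbar\sum_kx_k^2)$ are semiclassical at the constant polynomial $1$.

\begin{lemma}
\label{lem:semiclassical}
If $\Psi$ is semiclassical at $P$ and $\mathsf g\in SL_2(\C)$, then $\mathsf g\Psi$ is semiclassical at $\mathsf gP$.
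\end{lemma}

\begin{proof}
Let $\mathsf g_s$ be the shear generated by $H$, and center $\mathsf g_s\Psi$ at the element $\mathsf g_sP$ of $\A_1$. The centered correlators are polynomial in $s$ and satisfy
\[
 2\epsilon\,\partial_s\widehat\Psi_m=\Bigl[\sum_ky_k^2,\widehat\Psi_m\Bigr]
 +2\sigma\sum_{k<l}\Bigl[x_{kl}^{-2},\Bigl\langle\LL(x_k)\LL(x_l)\prod_{n\ne k,l}(\LL-\mathsf g_sP)(x_n)\Bigr\rangle\Bigr].
\]
Every commutator contributes a factor $\hbar$. The last correlator is a combination of centered correlators of at least $m-2$ fields. Induction on the Taylor coefficients in $s$ gives $\widehat\Psi_m=O(\hbar^m)$. For the opposite shear the second sum is absent, and the two families of shears generate $SL_2(\C)$.
\end{proof}

\subsection{Left and right currents}

Let $\OO$ be a commutative $\C$-algebra with a derivation $\partial$, regarded as a commutative vertex algebra. Let $P=\sum_{j\le K}p_jy^j\in\OO[y]$. In $\OO\otimes\V_K[\hbar^{-1}]$, whose translation operator we also denote by $\partial$, put
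\[
 \tilde u_j=(u_j-p_j)/\hbar.
\]
Let $\V_K(P)$ be the $\hbar$-adic completion of the $\OO[\hbar]$-span of the normally ordered monomials in the $\partial^n\tilde u_j$. By Proposition~\ref{prop:V}(i), the singular operator products of the $\tilde u_j$ are quadratic in $u_j=p_j+\hbar\tilde u_j$. Hence $\V_K(P)$ is a vertex algebra, with the ordered monomials as a topological basis. Modulo $\hbar$, reordering a monomial changes it by monomials with fewer factors. For monic $P$, define $\W_K(P)$ in the same way.

\begin{lemma}[Factorization]
\label{lem:hensel}
Let $P=QR$, where $R$ is monic of degree $r$ and $Q$ is invertible modulo $R$. Then $\Delta$ induces isomorphisms
\[
 \W_r(R)\mathbin{\widehat\otimes}\V_{K-r}(Q)\;\cong\;\V_K(P)\;\cong\;\V_{K-r}(Q)\mathbin{\widehat\otimes}\W_r(R).
\]
The same holds for $\W_K(P)$ if $Q$ is monic of degree $K-r$.
\end{lemma}

\begin{proof}
Modulo $\hbar$ and elements of $\OO$, both maps act on the generators through the linear map $(\delta Q,\delta R)\mapsto\delta Q\,R+Q\,\delta R$. This map is bijective, by reduction modulo $R$ and division by $R$. Filtering by the number of factors shows that both homomorphisms are bijective modulo $\hbar$, hence bijective.
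\end{proof}

Let $v\in\OO$ be a root of $P$ with $P_y(v)$ invertible, and take $R=y-v$. The Heisenberg field of the factor $\W_1$ gives two elements $\JL,\JR\in\V_K(P)$, the \emph{left} and \emph{right currents}. Each of them has vanishing zero mode, $J_{(0)}=0$, and satisfies
\begin{equation}
 J\equiv v-\frac{\hbar}{P_y(v)}\sum_j\tilde u_jv^j\pmod{\hbar\OO+\hbar^2\V_K(P)}.
 \label{eq:linear}
\end{equation}
If $\delta$ is any derivation of $\OO$, acting on the first factor of $\OO\otimes\V_K$, then $\hbar\delta$ preserves $\V_K(P)$ and commutes with $\Delta$. It kills the Heisenberg field $1\otimes J$, so
\begin{equation}
 \hbar\delta\JL=\hbar\delta\JR=0.
 \label{eq:background}
\end{equation}

\begin{lemma}
\label{lem:exact}
There is $\phi\in\V_K(P)$ such that
\[
 \JL-\JR=\epsilon\,\partial\log P_y(v)+\partial\phi.
\]
\end{lemma}

\begin{proof}
We use the grading in which $y$, $v$, $J$, and $\hbar$ have degree one and $\partial$ has degree zero. For a homogeneous differential function $\beta$ of homogeneous variables $\zeta$, Euler's identity gives
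\begin{equation}
 (\deg\beta)\,\beta\equiv\sum_\zeta(\deg\zeta)\,\zeta\,\frac{\delta\beta}{\delta\zeta}\pmod{\text{total derivatives}},
 \label{eq:euler}
\end{equation}
where $\delta/\delta\zeta$ is the variational derivative.

First consider $\W_2(P)$ with $P=(y-v_1)(y-v_2)$. Let $\OO$ be the ring of differential polynomials in $v_1,v_2$, localized at $v_2-v_1$. Lemma~\ref{lem:hensel} gives two factorizations
\[
 (y-J_1)(y-J_2)=(y-J_2^*)(y-J_1^*),\qquad J_i\equiv J_i^*\equiv v_i\pmod\hbar.
\]
Put $b=J_2^*-J_2$. Comparison of coefficients gives $b\equiv\epsilon\,\partial\log(v_2-v_1)$ modulo $\hbar^2$.

We may regard $b$ as a series in the commuting variables $\partial^n(J_i-v_i)/\hbar$. Apply \eqref{eq:background} to the derivations $\partial/\partial(\partial^nv_i)$. It shows that $b=\sum_{n\ge1}\hbar^n\beta_n(J_1,J_2)$, where $\beta_n\in\OO$ has degree $1-n$ and is Taylor expanded at $J_i=v_i$. By Wick's theorem and skew-symmetry,
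\[
 0=b_{(0)}J_i=\pm\sigma\,\partial\frac{\delta b}{\delta J_i}.
\]
Thus $\delta\beta_n/\delta v_i$ is a constant of degree $-n$, hence zero. By \eqref{eq:euler}, $\beta_n$ is a total derivative for $n\ge2$. The term with $n=1$ is $\epsilon\,\partial\log(J_2-J_1)$, which differs from $\epsilon\,\partial\log(v_2-v_1)$ by a total derivative. This proves the lemma in the present case.

Next let $P=p_K\prod_{i=1}^K(y-v_i)$, with $v=v_K$ and with $p_K$ and all $v_i-v_j$ invertible. By Lemma~\ref{lem:hensel}, $\LL=u(y-J_1)\cdots(y-J_K)$ with $J_K=\JR$. Move the last factor to the left by $K-1$ exchanges as above, and then use
\[
 u(y-J)=(y-J-\epsilon\,\partial\log u)\,u.
\]
By coassociativity, the resulting current is $\JL$. Adding the contributions proves the lemma in this case, and it shows that
\[
 b'=\JL-\JR-\epsilon\,\partial\log P_y(v)
\]
vanishes modulo $\hbar^2$.

In general, by base change, we may take $\OO$ to be the ring of differential polynomials in $v$ and the coefficients of $Q=P/(y-v)$, localized at $Q(v)$. Symmetrized normally ordered products identify $\V_K(P)$ with $\OO[\partial^n\tilde u_j][[\hbar]]$, compatibly with $\partial$. Write $b'=\sum_n\hbar^nb'_n$, so that $b'_n$ has degree $1-n$.

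Invert $p_K$ and the discriminant, and adjoin the other roots of $P$. This gives an \'etale differential extension of $\OO$, to which the variational derivatives extend. By the preceding case, $b'_0=b'_1=0$ and every $b'_n$ is a total derivative over this extension. Hence all its variational derivatives vanish. By \eqref{eq:euler}, $b'_n$ is a total derivative over $\OO$ for $n\ge2$.
\end{proof}

\subsection{Periods and the Calogero--Moser flow}

Let $P\in\C[x,y]$ be an irreducible polynomial of degree at least two defining a smooth curve $C$. Let $\Psi$ be semiclassical at $P$. When $\OO$ consists of holomorphic functions of $x$, the correlators of $\Psi$ extend to elements of $\V_K(P)$. Indeed, a correlator of monomials in the $\tilde u_j$ is a Laurent coefficient of some $\hbar^{-m}\widehat\Psi_m$, so it has no negative powers of $\hbar$. The extended correlators obey the operator products of $\V_K(P)$, and $\partial$ acts as $d/dx$.

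On $C^\circ=C\setminus\{P_y=0\}$, the function $x$ is a local coordinate and $y$ is a simple root of $P$. We obtain currents $\JL(q),\JR(q)$ for $q\in C^\circ$.

\begin{definition}
The \emph{period operator} of a cycle $\gamma$ in $C^\circ$ is given by
\begin{equation}
 (\per_\gamma\Psi)_m=\frac1{2\pi\ii}\oint_\gamma
 \Bigl\langle\frac{\JL(q)+\JR(q)}2\,\LL(x_1)\cdots\LL(x_m)\Bigr\rangle\,dx(q).
 \label{eq:period}
\end{equation}
\end{definition}

By Lemma~\ref{lem:exact}, applied to the holomorphic functions on $C^\circ$, we may replace the average in \eqref{eq:period} by either of
\begin{equation}
 \JR+\frac\epsilon2\,\partial\log P_y,\qquad \JL-\frac\epsilon2\,\partial\log P_y.
 \label{eq:either}
\end{equation}

\begin{proposition}
\label{prop:period}
\begin{enumerate}
\item[(i)] The sequence $\per_\gamma\Psi$ is a semiclassical system, depending only on the class of $\gamma$ in $H_1(C^\circ)$. If $\Psi\in\mathcal B_N(P^\infty)$, then $\per_\gamma\Psi\in\mathcal B_N(P^\infty)$.
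\item[(ii)] If $\Phi$ is semiclassical at $1$, then $\Phi\Psi$ and $\Psi\Phi$ are semiclassical at $P$, and
\[
 \per_\gamma(\Phi\Psi)=\Phi\,(\per_\gamma\Psi),\qquad
 \per_\gamma(\Psi\Phi)=(\per_\gamma\Psi)\,\Phi.
\]
In particular, $\per_\gamma$ does not depend on $K$.
\item[(iii)] If $\gamma$ is a small loop around a simple ramification point of $x$, then $\per_\gamma=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $J_{(0)}=0$, the integrand has no residue at the points $x(q)=x_k$. We may therefore move $\gamma$ across these points, and \eqref{eq:period} is holomorphic off the diagonals. It is the sequence attached to the functional
\[
 b\longmapsto\frac1{2\pi\ii}\oint_\gamma\Bigl\langle\frac{\JL(q)+\JR(q)}2\,b(0)\Bigr\rangle\,dx(q)
\]
on $\V_K$. Letting one $x_k$ tend to infinity with $\gamma$ fixed, we see that this functional inherits every relation $\Psi\circ u_{ij}=c\Psi$. Hence it is a system, and it is a block if $\Psi$ is. The semiclassical bound holds under the integral sign.

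(ii) The system $\Phi\Psi$ is the functional $(\Phi\otimes\Psi)\circ\Delta$, and $\Delta$ maps $\V_{K'+K}(P)$ into $\V_{K'}(1)\mathbin{\widehat\otimes}\V_K(P)$. So $\Phi\Psi$ is semiclassical. By coassociativity, $\Delta(\JR)=1\otimes\JR$, and the first expression in \eqref{eq:either} gives the first identity. For $\Psi\Phi$, use $\Delta(\JL)=\JL\otimes1$ and the second expression. Taking $\Phi_m=1$ for all $m$ proves the last assertion.

(iii) Over a small disc, write $P=QR$, where $R$ is the monic quadratic factor belonging to the ramification point. The current $\JR$ is the right current of the factor $\W_2(R)$ in Lemma~\ref{lem:hensel}. Let $\JL_R$ be the left current of that factor, and let $q\mapsto\bar q$ exchange the two sheets. Then $\JR(q)+\JL_R(\bar q)$ is a generator of $\W_2(R)$ up to sign, so it is holomorphic on the disc. The involution preserves the class of $\gamma$. Hence Lemma~\ref{lem:exact} gives
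\[
 \oint_\gamma\bigl(2\JR+\epsilon\,\partial\log R_y\bigr)\,dx=0
\]
inside every correlator with the $x_k$ outside the disc. On the curve, $P_y=QR_y$ with $Q\ne0$, which proves the claim.
\end{proof}

For $\mathsf g\in SL_2(\C)$, we identify the curve $\{\mathsf gP=0\}$ with $C$ by the linear change of variables.

\begin{theorem}[Symplectic invariance of the periods]
\label{thm:periods}
The operator $\per_\gamma$ depends only on the class of $\gamma$ in $H_1(C)$. For every $\mathsf g\in SL_2(\C)$ and every system $\Psi$ semiclassical at $P$,
\begin{equation}
 \per_\gamma(\mathsf g\Psi)=\mathsf g(\per_\gamma\Psi).
 \label{eq:invariance}
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathsf g_s$ be the shear generated by $H$, and put $\Psi(s)=\mathsf g_s\Psi$. By Lemma~\ref{lem:semiclassical}, this system is semiclassical at $\mathsf g_sP$. Suppose that $\gamma$ avoids the ramification points at $s=s_0$. For $s$ near $s_0$, we can represent $\gamma$ by a cycle whose projection to the $x$-line is fixed.

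Take $\OO$ to be the holomorphic functions of $(x,s)$ near this cycle. By \eqref{eq:background}, the currents are killed by $\hbar\partial_s$, so only $\Psi(s)$ contributes to the derivative of \eqref{eq:period}. Extend $\per_\gamma$ linearly over $\C((\hbar))$, and apply Proposition~\ref{prop:period}(ii) with $\Phi=\hbar H$. We obtain
\[
 \partial_s\bigl(\per_\gamma\Psi(s)\bigr)
 =\frac1{2\epsilon}\per_\gamma\bigl(H\Psi(s)-\Psi(s)H\bigr)
 =\frac1{2\epsilon}\bigl[H,\per_\gamma\Psi(s)\bigr].
\]
Thus $\mathsf g_{-s}\per_\gamma\mathsf g_s\Psi$ is constant near $s_0$.

Let $\gamma$ be a small loop around any ramification point of $x$. The curve $C$ has finitely many inflection points, so for small $s\ne0$ all ramification points are simple. Then $\per_\gamma\mathsf g_s\Psi=0$ by Proposition~\ref{prop:period}(i) and (iii). Local constancy gives $\per_\gamma\Psi=0$. Hence $\per_\gamma$ depends only on the class in $H_1(C)$, and the same holds for every $\mathsf gP$.

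For each $s_0$, we may now choose a representative of $\gamma$ avoiding the ramification points. Therefore $\mathsf g_{-s}\per_\gamma\mathsf g_s\Psi$ is constant on $\C$, which is \eqref{eq:invariance} for $\mathsf g_s$. The same argument, with $\sum_kx_k^2$ in place of $H_m$, applies to the opposite shears. Together they generate $SL_2(\C)$.
\end{proof}

\section{The refined partition function}
\label{sec:partition}

\subsection{Blocks with prescribed periods}

\begin{proposition}
\label{prop:heisenberg}
In the setting of Theorem~\ref{thm:periods}, let $\gamma\cdot\gamma'$ be the intersection number on $C$. Then
\[
 [\per_\gamma,\per_{\gamma'}]=-\frac{\sigma}{2\pi\ii}\,\gamma\cdot\gamma'.
\]
\end{proposition}

\begin{proof}
Choose representatives whose projections to the $x$-line cross transversally. By \eqref{eq:either}, we may use $\JR$ on $\gamma$ and $\JL$ on $\gamma'$. The two products are then the two iterated integrals of $\langle\JR(q)\JL(q')\cdots\rangle$. By Fubini's theorem, only the crossings of the projections contribute to their difference.

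If $q\ne q'$ at a crossing, two applications of Lemma~\ref{lem:hensel} give
\[
 \LL=(y-\JL(q'))\,\LL'\,(y-\JR(q)),
\]
with three commuting factors. The integrand is regular, and there is no contribution.

If $q=q'$, use Lemma~\ref{lem:exact} to replace $\JL$ by $\JR$. The scalar term is regular. The term $\partial\phi$ gives the same endpoint values in both orders of integration, because $\JR_{(0)}=0$. The only remaining singularity is $-\sigma/(x-x')^2$. At a positive crossing, the two iterated integrals of $dx\,dx'/(x-x')^2$ differ by $2\pi\ii$, which gives the formula.
\end{proof}

Now let
\[
 P=P^\infty+\sum_{(i,j)\in I}p_{ij}x^iy^j,\qquad p_{ij}\in\C.
\]
Assume that $C$ is smooth and that the part of $P$ of weight $NM$ has no repeated factor. Then $C$ is irreducible, with $d=\gcd(N,M)$ points at infinity and genus $g$ given by $2g+d-1=(N-1)(M-1)$. The set $I$ has $r=g+d-1$ elements. The forms
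\begin{equation}
 x^iy^j\,dx/P_y,\qquad(i,j)\in I,
 \label{eq:forms}
\end{equation}
are regular on $C$, linearly independent, and have at most simple poles at infinity. Hence they form a basis of all such differentials.

Choose cycles $A_1,B_1,\ldots,A_g,B_g$ on $C$ forming a symplectic basis of its compactification. Let $A_{g+1},\ldots,A_r$ be small loops around $d-1$ of the points at infinity. The periods of the forms \eqref{eq:forms} over $A_1,\ldots,A_r$ form an invertible matrix. Put
\[
 a_k=a_k^0+\hbar\tilde a_k,\qquad a_k^0=\frac1{2\pi\ii}\oint_{A_k}y\,dx,\qquad \tilde a_k\in\C.
\]
Here $a_1,\ldots,a_g$ are the Coulomb parameters, and the remaining $a_k$ are the masses.

\begin{theorem}[Blocks with prescribed periods]
\label{thm:eigen}
There is a unique $\Psi^a\in\mathcal B_N(P^\infty)$, semiclassical at $P$, such that
\begin{equation}
 \Psi^a_0=1,\qquad \per_{A_k}\Psi^a=a_k\Psi^a\quad(1\le k\le r).
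 \label{eq:eigen}
\end{equation}
It is polynomial in $\tilde a$ at each order in $\hbar$. There is a series $F$, unique up to a term independent of $a_1,\ldots,a_g$, such that
\begin{equation}
 \frac{\partial F}{\partial a_l}=2\pi\ii\,(\per_{B_l}\Psi^a)_0\qquad(1\le l\le g).
 \label{eq:prepotential}
\end{equation}
\end{theorem}

\begin{proof}
Let $\tilde u_{ij}$ be the modes of $\tilde u_j$. By Proposition~\ref{prop:V}(i), a product of $n$ such modes applied to $\vac$ is a $\C[\hbar]$-combination of ordered monomials with at most $n$ factors. Place the modes appearing in \eqref{eq:block} first in the order. A block then vanishes on every monomial containing one of them. By Proposition~\ref{prop:blocks}(i), the semiclassical blocks are exactly the $\C[[\hbar]]$-linear functionals on
\[
 \mathcal H=\C[\tilde u_\alpha\mid\alpha\in I][[\hbar]],
\]
where polynomials are read as ordered monomials.

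Modulo any power of $\hbar$, the value of $\per_\gamma\Psi$ on a monomial is a finite combination of values of $\Psi$. Hence $\hbar^{-1}(\per_{A_k}-a_k^0)$ is the transpose of an operator $\alpha_k$ on $\mathcal H$. By \eqref{eq:linear}, modulo $\hbar$ and terms that do not raise the degree, $\alpha_k$ is multiplication by
\[
 -\frac1{2\pi\ii}\sum_{(i,j)\in I}\tilde u_{ij}\oint_{A_k}\frac{x^iy^j\,dx}{P_y}.
\]
These $r$ linear forms are independent, and the $\alpha_k$ commute by Proposition~\ref{prop:heisenberg}. Therefore the monomials in the $\alpha_k$, applied to $1$, form a topological basis of $\mathcal H$. This identifies $\mathcal H$ with $\C[\tilde a_1,\ldots,\tilde a_r][[\hbar]]$, with $\alpha_k$ acting as multiplication by $\tilde a_k$. The unique solution of \eqref{eq:eigen} is evaluation at $\tilde a$.

By Proposition~\ref{prop:heisenberg}, the operator on $\mathcal H$ whose transpose is $\per_{B_l}$ has the form
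\[
 -\frac{\sigma}{2\pi\ii}\frac{\partial}{\partial a_l}+a_l^D(a).
\]
Applying it to $1$ gives $a_l^D(a)=(\per_{B_l}\Psi^a)_0$. These operators commute, so $\sum_la_l^D\,da_l$ is closed for fixed masses. This proves the existence of $F$.
\end{proof}

We call $F$ the \emph{refined prepotential} and
\[
 Z=\exp\Bigl(-\frac{F}{\epsilon_1\epsilon_2}\Bigr)
\]
the \emph{refined partition function}. By the proof above, $Z\Psi^a$ is the normalization of the block in which $\per_{B_l}$ acts as $-\frac{\sigma}{2\pi\ii}\partial/\partial a_l$, and $Z$ is its value on the vacuum. At order $\hbar^0$, equation \eqref{eq:prepotential} is the Seiberg--Witten relation $\partial F/\partial a_l=\oint_{B_l}y\,dx$.

\subsection{Duality of the partition functions}

The polynomial $\widetilde P(x,y)=P(y,-x)$ satisfies the same assumptions as $P$, with $N$ and $M$ exchanged. We use the same cycles on the two curves. Since $y\,dx$ and $-x\,dy$ differ by an exact form, the classical periods $a_k^0$ agree. Let $\widetilde\Psi^a\in\mathcal B_M(\widetilde P^\infty)$, $\widetilde F$, and $\widetilde Z$ be the objects constructed from $\W_M$ and $\widetilde P$.

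\begin{theorem}[Duality of the refined partition functions]
\label{thm:main}
Let $N,M\ge2$ and $\epsilon_1\epsilon_2(\epsilon_1+\epsilon_2)\ne0$, and let $P$ and the cycles be as above. Then, to all orders in $\hbar$,
\[
 \F(\Psi^a_m)=\widetilde\Psi^a_m\qquad(m\ge0).
\]
Moreover, $F=\widetilde F$ up to a term independent of the Coulomb parameters, and hence $Z=\widetilde Z$ up to such a factor.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:blocks}, $\F\Psi^a$ belongs to $\mathcal B_M(\widetilde P^\infty)$. By Lemma~\ref{lem:semiclassical}, it is semiclassical at $\widetilde P$. Since $\F$ acts trivially on $\A_0$, Theorem~\ref{thm:periods} shows that it satisfies \eqref{eq:eigen}. The uniqueness in Theorem~\ref{thm:eigen} gives $\F\Psi^a=\widetilde\Psi^a$.

Applying Theorem~\ref{thm:periods} to the cycles $B_l$, we obtain
\[
 (\per_{B_l}\widetilde\Psi^a)_0=(\F\per_{B_l}\Psi^a)_0=(\per_{B_l}\Psi^a)_0.
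\]
Thus $F$ and $\widetilde F$ solve the same equations \eqref{eq:prepotential}.
\end{proof}

For example, take $P=y^2+x^3+tx+p$. The Virasoro block of rank $5/2$ and the $W_3$ block with the same period $a$ have the quantum curves
\[
 \Psi_1^a=y^2+x^3+tx+\mathsf u,\qquad
 \widetilde\Psi_1^a=y^3+ty+x^2+\mathsf u,
\]
with one and the same series $\mathsf u=\mathsf u(a,t;\epsilon_1,\epsilon_2)$.

\begin{thebibliography}{99}

\bibitem{AGT} L.~F. Alday, D. Gaiotto, and Y. Tachikawa, Liouville correlation functions from four-dimensional gauge theories, \emph{Lett. Math. Phys.} 91 (2010), 167--197.

\bibitem{ABDKS} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, and S. Shadrin, A universal formula for the $x$--$y$ swap in topological recursion, arXiv:2212.00320.

\bibitem{BEMP} M. Berg\`ere, B. Eynard, O. Marchal, and A. Prats-Ferrer, Loop equations and topological recursion for the arbitrary-$\beta$ two-matrix model, arXiv:1106.0332.

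\bibitem{BE} R. Bezrukavnikov and P. Etingof, Parabolic induction and restriction functors for rational Cherednik algebras, \emph{Selecta Math.} 14 (2009), 397--425.

\bibitem{CNV} S. Cecotti, A. Neitzke, and C. Vafa, R-twisting and 4d/2d correspondences, arXiv:1006.3435.

\bibitem{CHS} Z. Cheng, B. Haghighat, and R. Senghaas, Refined Argyres--Douglas free energies from geometry, matrix models and irregular blocks, arXiv:2612.36402.

\bibitem{Costello} K. Costello, M-theory in the Omega-background and 5-dimensional non-commutative gauge theory, arXiv:1610.04144.

\bibitem{Doucot} J. Dou\c cot, Fourier transform of irregular connections on $\mathbb P^1$ and classification of Argyres--Douglas theories, arXiv:2603.15942.

\bibitem{EG} P. Etingof and V. Ginzburg, Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism, \emph{Invent. Math.} 147 (2002), 243--348.

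\bibitem{EO1} B. Eynard and N. Orantin, Topological expansion of mixed correlations in the hermitian 2 matrix model and $x$--$y$ symmetry of the $F_g$ invariants, arXiv:0705.0958.

\bibitem{EO2} B. Eynard and N. Orantin, About the $x$--$y$ symmetry of the $F_g$ algebraic invariants, arXiv:1311.4993.

\bibitem{FL} V.~A. Fateev and S.~L. Lukyanov, The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry, \emph{Int. J. Mod. Phys. A} 3 (1988), 507--520.

\bibitem{FKN} M. Fukuma, H. Kawai, and R. Nakayama, Explicit solution for $p$--$q$ duality in two-dimensional quantum gravity, \emph{Comm. Math. Phys.} 148 (1992), 101--116.

\bibitem{GR} D. Gaiotto and M. Rap\v c\'ak, Miura operators, degenerate fields and the M2-M5 intersection, arXiv:2012.04118.

\bibitem{GRZ} D. Gaiotto, M. Rap\v c\'ak, and Y. Zhou, Deformed double current algebras, matrix extended $\mathcal W_\infty$ algebras, coproducts, and intertwiners from the M2-M5 intersection, arXiv:2309.16929.

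\bibitem{GT} D. Gaiotto and J. Teschner, Irregular singularities in Liouville theory and Argyres--Douglas type gauge theories, \emph{JHEP} 12 (2012), 050.

\bibitem{KMST} H. Kanno, K. Maruyoshi, S. Shiba, and M. Taki, $W_3$ irregular states and isolated $\mathcal N=2$ superconformal field theories, \emph{JHEP} 03 (2013), 147.

\bibitem{KO} O. Kidwai and K. Osuga, Quantum curves from refined topological recursion: the genus 0 case, arXiv:2204.12431.

\bibitem{Osuga} K. Osuga, Refined topological recursion revisited: properties and conjectures, arXiv:2305.02494.

\bibitem{Prochazka} T. Proch\'azka, Exploring $\mathcal W_\infty$ in the quadratic basis, \emph{JHEP} 09 (2015), 116.

\bibitem{TV} J. Teschner and G.~S. Vartanov, Supersymmetric gauge theories, quantization of $\mathcal M_{\mathrm{flat}}$, and conformal field theory, \emph{Adv. Theor. Math. Phys.} 19 (2015), 1--135.

\bibitem{Wyllard} N. Wyllard, $A_{N-1}$ conformal Toda field theory correlation functions from conformal $\mathcal N=2$ $SU(N)$ quiver gauge theories, \emph{JHEP} 11 (2009), 002.

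\bibitem{Xie} D. Xie, General Argyres--Douglas theory, \emph{JHEP} 01 (2013), 100.

\end{thebibliography}

\end{document}
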